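\documentclass[12pt]{article}
\usepackage[margin=1.27in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\renewcommand{\ss}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\rk}{rank}
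\DeclareMathOperator{\sgn}{sgn}

\title{The universal realization variety of a matroid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Brandt and Wiebe that the slack variety and the Grassmannian of a matroid are two projections of one variety. The proof uses a diagonal submatrix of the slack matrix and the expansion of one determinant. It needs no Gr\"obner bases and works over every field. We show that the Pl\"ucker half of the theorem requires a correction, and we prove it in corrected form. The same argument also recovers the slack ideal by elimination, which Brandt and Wiebe did up to radical.
\end{abstract}

\section{Introduction}

The realizations of a matroid can be given coordinates in several ways. The classical choice is to record the maximal minors of a realizing matrix, which leads to a stratum of a Grassmannian. Another is to record the value of each hyperplane equation at each point. This leads to the slack model, which was developed for polytopes by Gouveia, Macchia, Thomas and Wiebe \cite{GMTW} and for matroids by Brandt and Wiebe \cite{BW}.

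Brandt and Wiebe link the two models through an ideal $U_M$ in both sets of variables, and their main theorem \cite[Theorem~3.8]{BW} describes the two projections of its variety. They treat the Pl\"ucker projection by following degrees through Buchberger's algorithm. For the slack projection they first characterize slack matrices, using a rank bound adapted from \cite{GMTW} and a comparison of the hyperplanes of two matroids.

We replace these steps by two lemmas of a few lines each. The first says that any factorization of a matrix with the slack support through $\kk^{d+1}$, where $d+1$ is the rank of the matroid, is already a realization. The second reads the equations of $U_M$ as an incidence condition: the columns of the slack matrix lie in the subspace with the given Pl\"ucker vector. Apart from linear algebra and the definition of a matroid, we use only the fact that the Pl\"ucker ideal cuts out the vectors of maximal minors.

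The ingredients have a history. Factoring the slack matrix and filling it with Pl\"ucker coordinates both come from \cite{BW}. The closest later work is that of Gouveia, Macchia and Wiebe \cite[\S4]{GMW}, who give explicit maps between the slack and Grassmannian models of a polyhedral cone and note that their results translate to matroids. Our diagonal submatrix is the usual one given by fundamental cocircuits \cite{Oxley}. Describing a realization by one vector per hyperplane goes back to Tutte (see \cite{BL,PvZ}), and pairing a matrix with a subspace containing its columns is the standard way to resolve a determinantal variety \cite[Chapter~II]{ACGH}.

One point in the statement needs care. Part (i) of \cite[Theorem~3.8]{BW} is false for some matroids if it is read literally, because the Grassmannian ideal used there is not saturated. We determine the projection in question exactly, and deduce the printed equality under either natural repair. Part (ii) is proved as printed. All numbered references to \cite{BW} are to its arXiv version.

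In Section~\ref{SEC:slack} we fix notation and prove the factorization lemma. In Section~\ref{SEC:proj} we prove the incidence lemma and the main result, Theorem~\ref{THM:main}, and we explain the correction. In Section~\ref{SEC:ideals}, which is not needed for the theorem, we carry the argument over to ideals. Appendix~\ref{AP:notation} lists the notation.

%==============================================================================
\section{Factorizations of slack matrices}
\label{SEC:slack}

Let $\kk$ be any field and let $M=([n],\BB)$ be a matroid of rank $d+1$. Our matroid terminology follows \cite{Oxley}. A \emph{non-basis} is a $(d+1)$-subset of $[n]$ that is not in $\BB$; each non-basis is contained in a hyperplane. A \emph{basis of a hyperplane} $H$ is a $d$-set $J$ with closure $\overline{J}=H$. For such a set, $i\cup J\in\BB$ if and only if $i\notin H$.

If $V$ is a $(d+1)\times n$ matrix, we write $\vv_1,\ldots,\vv_n$ for its columns and $V_\sigma$ for the submatrix on the columns in $\sigma$. We call $V$ a \emph{realization} of $M$ if its nonzero maximal minors are exactly those indexed by $\BB$. For a subset $X$ of an affine space, $X^*$ denotes the set of points of $X$ with no zero coordinate.

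\begin{definition}[\cite{BW}]
The \emph{symbolic slack matrix} $S_M(\xx)$ has a row for each $i\in[n]$ and a column for each hyperplane $H$. Its $(i,H)$ entry is $0$ when $i\in H$ and is a variable $x_{iH}$ otherwise. Let $t$ be the number of these variables. The \emph{slack ideal} $I_M\subseteq\kk[\xx]$ is obtained from the ideal of $(d+2)$-minors of $S_M(\xx)$ by saturating with respect to the product of the variables.
\end{definition}

For $\ss\in\kk^t$ we write $\ss_H\in\kk^n$ for column $H$ of $S_M(\ss)$. Saturation does not change the zeros having all coordinates nonzero, so
\begin{equation}\label{EQ:rank}
\VV(I_M)^*=\{\ss\in(\kk^*)^t : \rk S_M(\ss)\le d+1\}.
\end{equation}
The rank condition says that $S_M(\ss)=V^\top W$ for some matrices $V$ and $W$ with $d+1$ rows.

\begin{lemma}\label{LEM:factor}
Let $\ss\in(\kk^*)^t$. If $S_M(\ss)=V^\top W$, where $V$ and $W$ have $d+1$ rows, then $V$ is a realization of $M$.
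\end{lemma}

\begin{proof}
The rows of $S_M(\ss)$ indexed by a $(d+1)$-set $\sigma$ form the matrix $V_\sigma^\top W$. If $\sigma$ is a basis, then the columns of this matrix indexed by the hyperplanes $\overline{\sigma\setminus b}$, for $b\in\sigma$, form an invertible diagonal matrix. Hence $V_\sigma$ is invertible. If $\sigma$ is a non-basis, choose a hyperplane $H\supseteq\sigma$. Then column $\ww_H$ of $W$ satisfies $V_\sigma^\top\ww_H=0$, and it is nonzero because $V^\top\ww_H=\ss_H\neq0$. Hence $V_\sigma$ is singular.
\end{proof}

A \emph{slack matrix} of a realization $V$ is a product $V^\top W$ in which each column $\ww_H$ of $W$ is nonzero and satisfies $\vv_i^\top\ww_H=0$ for $i\in H$. Its other entries are nonzero, since $H\cup i$ is spanning when $i\notin H$. So \eqref{EQ:rank} and Lemma~\ref{LEM:factor} show at once that $\VV(I_M)^*$ is the set of slack matrices of realizations of $M$, which is \cite[Theorem~3.1]{BW}.

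\begin{example}\label{EG:pencil}
Let $N$ be the rank $3$ matroid on $[7]$ with non-bases $127$, $347$ and $567$. It is realized over $\CC$ by three concurrent lines, with two general points marked on each and with $7$ as the common point. For the basis $123$, the proof above selects the hyperplanes $23$, $13$ and $127$. The resulting diagonal entries of $S_N(\xx)$ are $x_{1,23}$, $x_{2,13}$ and $x_{3,127}$.
\end{example}

%==============================================================================
\section{The two projections}
\label{SEC:proj}

We first recall the Grassmannian model. The \emph{Pl\"ucker ideal} $P_{d+1,n}$ is the ideal of relations among the maximal minors of a $(d+1)\times n$ matrix of indeterminates, written in variables $p_\sigma$. It is classical that its zeros over $\kk$ are exactly the vectors of maximal minors of $(d+1)\times n$ matrices over $\kk$ \cite{KL}. Setting the non-basis variables to zero turns $P_{d+1,n}$ into an ideal $P_M$ of $\kk[\pp]=\kk[p_\sigma:\sigma\in\BB]$. The \emph{Grassmannian of $M$} is $Gr(M)=\VV(P_M)^*$.

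We say that a matrix $V$ \emph{lifts} a point $\qq\in\kk^{|\BB|}$ if $\det V_\sigma=q_\sigma$ for every basis and $\det V_\sigma=0$ for every non-basis. Thus $\qq\in\VV(P_M)$ if and only if $\qq$ has a lift, and the realizations of $M$ are the lifts of the points of $Gr(M)$.

For $J=\{j_1<\cdots<j_d\}$ and $i\notin J$, put $[i,J]=\sgn(i,J)\,p_{i\cup J}$, where $\sgn(i,J)$ is the sign of the permutation sorting $(i,j_1,\ldots,j_d)$. Put $[i,J]=0$ for $i\in J$.

\begin{definition}[\cite{BW}]
For a hyperplane $H$, let $M_H$ be the matrix with rows indexed by $i\notin H$, with first column $(x_{iH})_i$, and with one more column $([i,J])_i$ for each basis $J$ of $H$. The \emph{universal realization ideal} $U_M\subseteq\kk[\xx,\pp]$ is generated by $P_M$ and the $2$-minors of all the matrices $M_H$.
\end{definition}

Let $\pi_\xx$ and $\pi_\pp$ be the projections of $\kk^t\times\kk^{|\BB|}$ onto its factors.

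\begin{theorem}\label{THM:main}
For every field $\kk$ and every matroid $M$ of rank $d+1$,
\begin{enumerate}[label=(\roman*)]
\item $\pi_\pp(\VV(U_M))=\VV(P_M)$ and $\pi_\pp(\VV(U_M)^*)=Gr(M)$;
\item $\pi_\xx(\VV(U_M)^*)=\VV(I_M)^*$, the set of slack matrices of realizations of $M$.
\end{enumerate}
\end{theorem}

Suppose that $V$ lifts $\qq$. For a basis $J$ of a hyperplane $H$, define $\cc_J\in\kk^n$ by
\[
c_J(i)=\det(\vv_i,\vv_{j_1},\ldots,\vv_{j_d}).
\]
This is a linear function of $\vv_i$, so $\cc_J$ lies in the row space of $V$. It is zero for $i\in H$ and equals $\sgn(i,J)\,q_{i\cup J}$ for $i\notin H$. Therefore the columns of $M_H$ at a point $(\ss,\qq)$ are $\ss_H$ and the vectors $\cc_J$, with the zero entries indexed by $H$ left out.

\begin{lemma}\label{LEM:incidence}
Let $V$ lift $\qq$, and let $\ss\in\kk^t$. If every column of $S_M(\ss)$ lies in the row space of $V$, then $(\ss,\qq)\in\VV(U_M)$. The converse holds when $\qq\in Gr(M)$.
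\end{lemma}

\begin{proof}
Let $J$ be a basis of a hyperplane $H$, and let $\yy$ be any vector in the row space of $V$ that vanishes on $H$. For $i,k\notin H$, the first row of the following matrix is a combination of the other rows, so
\begin{equation}\label{EQ:border}
0=\det\begin{bmatrix} y_i & y_k & 0&\cdots&0\\ \vv_i&\vv_k&\vv_{j_1}&\cdots&\vv_{j_d}\end{bmatrix}
= y_i\,c_J(k)-y_k\,c_J(i).
\end{equation}
Taking $\yy=\ss_H$, and $\yy=\cc_{J'}$ for the other bases $J'$ of $H$, gives all the $2$-minors of $M_H$. Since $\qq\in\VV(P_M)$, we get $(\ss,\qq)\in\VV(U_M)$.

Conversely, if $\qq\in Gr(M)$, then $\cc_J\ne0$. So if the $2$-minors of $M_H$ vanish, then $\ss_H$ is a multiple of $\cc_J$ and lies in the row space of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]\hfill
\begin{enumerate}[leftmargin=4em]
\item[(i, $\subseteq$)] Both inclusions hold because $P_M\subseteq U_M$.
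\item[(i, $\supseteq$)] Let $\qq\in\VV(P_M)$ and choose a lift. Lemma~\ref{LEM:incidence} gives $(0,\qq)\in\VV(U_M)$. If $\qq\in Gr(M)$, take instead $\ss_H=\cc_J$, for one basis $J$ of each hyperplane $H$. Then $\ss\in(\kk^*)^t$, and the lemma gives $(\ss,\qq)\in\VV(U_M)^*$.
\item[(ii, $\subseteq$)] Let $(\ss,\qq)\in\VV(U_M)^*$. By Lemma~\ref{LEM:incidence}, the columns of $S_M(\ss)$ lie in the row space of a lift of $\qq$. So $\rk S_M(\ss)\le d+1$, and $\ss\in\VV(I_M)^*$ by \eqref{EQ:rank}.
\item[(ii, $\supseteq$)] Let $\ss\in\VV(I_M)^*$, and write $S_M(\ss)=V^\top W$ with $V$ and $W$ having $d+1$ rows. By Lemma~\ref{LEM:factor}, $V$ lifts a point $\qq\in Gr(M)$. The columns of $V^\top W$ lie in the row space of $V$, so $(\ss,\qq)\in\VV(U_M)^*$ by Lemma~\ref{LEM:incidence}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{REM:correction}
In \cite[Theorem~3.8]{BW}, part (i) is printed as
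\begin{equation}\label{EQ:printed}
\overline{\pi_\pp(\VV(U_M))}=\overline{Gr(M)},
\end{equation}
where the bars denote Zariski closure. By Theorem~\ref{THM:main}~(i), this holds if and only if $\VV(P_M)=\overline{Gr(M)}$. That condition can fail, as Example~\ref{EG:counter} shows. There are two natural repairs, and the theorem gives both. If we restrict to nonzero coordinates, as in part (ii), then \eqref{EQ:printed} holds even without closures. Alternatively, we may replace $P_M$ in the definition of $U_M$ by the vanishing ideal of $Gr(M)$, or, over an algebraically closed field, by the saturation $P_M:(\prod p_\sigma)^\infty$. This replaces $\VV(U_M)$ by $\VV(U_M)\cap\pi_\pp^{-1}\big(\overline{Gr(M)}\big)$, which projects onto $\overline{Gr(M)}$. Then \eqref{EQ:printed} holds verbatim for every $M$, and part (ii) is unchanged.
\end{remark}

\begin{example}\label{EG:counter}
It is known that $\VV(P_N)\neq\overline{Gr(N)}$ for the matroid $N$ of Example~\ref{EG:pencil}; see \cite[Counterexample~2.6]{Ford} and \cite{STW}. We include the verification. Let
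\[
f=p_{124}\,p_{356}-p_{123}\,p_{456}.
\]
In a realization of $N$, the vector $\uu=\det(V_{124})\,\vv_3-\det(V_{123})\,\vv_4$ lies in the span of $\vv_3,\vv_4$. It also lies in the span of $\vv_1,\vv_2$, since $\det(\vv_1,\vv_2,\uu)=0$. So $\uu$ is a multiple of $\vv_7$, and $\det(\uu,\vv_5,\vv_6)=0$. This says that $f$ vanishes on $Gr(N)$. On the other hand, the matrix with columns $\ee_1,\ee_2,\ee_3,\ee_1,\ee_2,\ee_3,0$ lifts a point of $\VV(P_N)$ at which $f=-1$. Thus \eqref{EQ:printed} fails for $N$ over every field.
\end{example}

%==============================================================================
\section{Elimination ideals}
\label{SEC:ideals}

The proofs of the two lemmas make sense over a commutative ring, and so they also give equalities of ideals. The first equality below is \cite[Lemma~3.10]{BW}. The second appears in \cite[Corollary~3.11]{BW} with radicals on both sides, together with the suggestion that no stronger relation may hold.

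\begin{prop}\label{PROP:ideals}
Let $m$ be the product of all the variables of $\kk[\xx,\pp]$. Then
\[
P_M=U_M\cap\kk[\pp]\qquad\text{and}\qquad I_M=(U_M:m^\infty)\cap\kk[\xx].
\]
\end{prop}

\begin{proof}
Let $J,J'$ be bases of a hyperplane $H$, and let $i,k\notin H$. Take $V$ to be a matrix of indeterminates, and expand the vanishing determinant in \eqref{EQ:border} with the entries of $\cc_{J'}$ in its whole first row. This gives
\[
[i,J'][k,J]-[k,J'][i,J]+\sum_{j\in J}\pm[j,J']\,p_{\{i,k\}\cup J\setminus j}\ \in\ P_{d+1,n}.
\]
Since $j\cup J'\subseteq H$, the sum disappears when the non-basis variables are set to zero. Hence the $2$-minors of $M_H$ that avoid its first column lie in $P_M$. The substitution $\xx=0$ therefore sends $U_M$ into $P_M$. As it fixes $\kk[\pp]$, the first equality follows.

For the second, consider the rings
\[
A=\kk[\xx^{\pm1},\pp^{\pm1}]/\langle U_M\rangle\qquad\text{and}\qquad R=\kk[\xx^{\pm1}]/\langle I_M\rangle.
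\]
The kernels of $\kk[\xx]\to A$ and $\kk[\xx]\to R$ are $(U_M:m^\infty)\cap\kk[\xx]$ and $I_M$, respectively.

\begin{enumerate}[leftmargin=3em]
\item[($\subseteq$)] Let $C$ be the matrix $([i,J])$, where $i$ runs over $[n]$ and $J$ over all $d$-subsets. Its $(d+2)$-minors lie in $P_{d+1,n}$, because at the minors of a matrix $V$ of indeterminates its columns are combinations of the $d+1$ rows of $V$. Regard $C$ as a matrix over $A$ by setting the non-basis variables to zero. If $J$ is a basis of $H$ and $k\notin H$, then in $A$ column $H$ of $S_M(\xx)$ is $x_{kH}/[k,J]$ times column $J$ of $C$. So the $(d+2)$-minors of $S_M(\xx)$ vanish in $A$. The slack variables are units of $A$, so all of $I_M$ vanishes in $A$.

\item[($\supseteq$)] It is enough to find a $\kk[\xx]$-algebra homomorphism $A\to R$. Over $R$, the matrix $S_M(\xx)$ has an invertible diagonal submatrix $D$ of size $d+1$, as in Lemma~\ref{LEM:factor}. Up to the order of its rows and columns,
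\[
S_M(\xx)=\begin{bmatrix}D&E\\F&G\end{bmatrix}
=\begin{bmatrix}D\\F\end{bmatrix}\begin{bmatrix}I&D^{-1}E\end{bmatrix},
\]
since each entry of $G-FD^{-1}E$ is a $(d+2)$-minor divided by $\det D$. Thus $S_M(\xx)=V^\top W$ over $R$, where $V$ and $W$ have $d+1$ rows.

We now repeat the proof of Lemma~\ref{LEM:factor}. For a basis $\sigma$, the determinant $\det V_\sigma$ divides a product of slack variables, so it is a unit. For a non-basis $\sigma\subseteq H$, multiplying $V_\sigma^\top\ww_H=0$ by the adjugate gives $\det(V_\sigma)\,\ww_H=0$. Then $\det V_\sigma$ annihilates $V^\top\ww_H$, which has a unit entry, so $\det V_\sigma=0$. The assignment $p_\sigma\mapsto\det V_\sigma$ therefore sends the variables $\pp$ to units and sends $P_M$ to zero. It sends the $2$-minors of each $M_H$ to zero by \eqref{EQ:border}, which holds over any commutative ring. So it defines the required homomorphism.\qedhere
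\end{enumerate}
\end{proof}

\appendix

\section{Notation}
\label{AP:notation}

\begin{center}
\begin{tabular}{|ll|}
\hline
Symbol & Meaning\\
\hline
$X^*$ & points of $X$ with no zero coordinate\\
$V_\sigma$ & submatrix of $V$ on the columns in $\sigma$\\
$S_M(\xx)$, $I_M$ & symbolic slack matrix and slack ideal\\
$\ss_H$ & column $H$ of $S_M(\ss)$\\
$P_M$, $Gr(M)$ & Pl\"ucker ideal with non-bases set to zero, and $\VV(P_M)^*$\\
$[i,J]$ & signed Pl\"ucker variable\\
$\cc_J$ & the vector $(\det(\vv_i,\vv_{j_1},\ldots,\vv_{j_d}))_{i\in[n]}$\\
$M_H$, $U_M$ & matrix of a hyperplane, and universal realization ideal\\
\hline
\end{tabular}
\end{center}

\end{document}
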